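\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{d_{\mathrm{KL}}}

\begin{document}
\title{On the Role of Randomness under\\ No-Reference Perception Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Common randomness lowers the distortion of a lossy source code when the perception constraint is placed on the distribution of the whole reconstruction, yet it is useless against certain no-reference critics, which see only realizations. This paper locates the boundary between the two behaviors. For every finite source, with or without memory, and every distortion measure, the boundary is a sharp threshold set by the number of message-seed pairs of the code. Critics with a smaller description length can be satisfied at essentially the distortion attainable with unlimited common randomness, while critics larger by a polylogarithmic factor force the distortion of the distribution-based constraint. For memoryless sources and algorithmic critics that inspect $2^{n\beta}$ reconstructions of length $n$, the rate-distortion-perception function is shown to be achievable at rate $R\in(0,H(X))$ with common randomness rate $C$ if and only if $R+C\geq\min\{2\beta,H(X)\}$. This answers a question of Hamdi, Wagner, and G\"und\"uz. The minimum distortion is determined for every $\beta$ outside the interval between $(R+C)/2$ and $\min\{R+C,H(X)/2\}$, as are its limits at both ends of that interval. Inside the interval only bounds are obtained, and the exact value is shown to be tied to the best constant-weight codes.
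\end{abstract}

\section{Introduction}

Consider a source $X$ with a strictly positive distribution $p_X$ on a finite alphabet $\X$, a distortion measure $\Delta:\X\times\X\to[0,1]$, and a divergence $d$. Blau and Michaeli \cite{BM19} associated with them the rate-distortion-perception function
\begin{align*}
R(D,P)&:=\min_{p_{\hat X|X}}I(X;\hat X)\\
\mbox{subject to}&\quad \E[\Delta(X,\hat X)]\leq D,\quad d(p_X,p_{\hat X})\leq P.
\end{align*}
The last constraint asks that the reconstruction look like a sample of the source.

This function is achievable with unlimited common randomness \cite{TW21}. Whether the randomness can be removed depends on how the perception constraint is extended to blocks. Chen \emph{et al.} \cite{CYWSGT22} showed that it can be removed when only the marginal or empirical distribution of the symbols is constrained. When the whole block must have the source distribution, a positive rate of common randomness is generally needed \cite{SLY15,Wagner22}. See \cite{QCYX25} for the corresponding Wasserstein problem and \cite{CK26} for a survey.

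A human viewer or a trained discriminator fits neither description. It is a no-reference critic: it may look for complicated patterns, but it sees realizations rather than distributions. A theory of such critics is called for in the conclusion of \cite{CYWSGT22}. Building on Theis \cite{Theis24}, Hamdi, Wagner, and G\"und\"uz \cite{HWG25} required a code to satisfy every lower semicomputable critic that inspects a batch of reconstructions (see also \cite{HG26}). They proved that common randomness is unnecessary for subexponential batches and necessary for batches with a sufficiently large exponent, and they posed the intermediate regime as an open problem. So the two extremes are understood, but the location of the transition is not.

An example shows what is at stake. Compress $n$ uniform bits at rate $\frac12$ under Hamming distortion, without common randomness. The rate-distortion-perception function promises distortion $0.110$, whereas an exactly uniform output costs $0.196$. A deterministic decoder has only $2^{n/2}$ outputs, so a critic who inspects somewhat more than $2^{n/4}$ reconstructions sees one of them twice. The decoder can respond by adding noise, which turns repetitions into near repetitions, or by using some other stochastic map. We shall see that the minimum distortion is $0.110$ for batches of size up to $2^{n/4}$, jumps to $0.156$ immediately afterwards, and reaches $0.196$ at size $2^{n/2}$. If instead the critic grades one reconstruction at a time and is described by $2^{n\lambda}$ bits, the distortion moves from $0.110$ to $0.196$ in a single step at $\lambda=\frac12$.

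The second phenomenon is not special to this source. Section \ref{sec:coding} establishes it in one shot for all sources, distortion measures, and perception levels. Section \ref{sec:alg} treats the model of \cite{HWG25} and determines the common randomness rate needed to achieve the rate-distortion-perception function for every batch exponent. Section \ref{sec:cw} relates the remaining range of parameters to constant-weight codes, and Section \ref{sec:conclusion} closes the paper.

Several ingredients come from earlier work. Merging countably many critics and counting codeword collisions are used in the achievability proofs of \cite{HWG25}. That a small discriminator cannot tell a distribution from a sample of it was observed in \cite{AGLMZ17}, and is in the spirit of Newman's theorem \cite{Newman91}. Birthday tests were applied to generative models in \cite{ARZ18}, and discriminators were identified with Kantorovich potentials in \cite{ACB17}. We also use soft covering \cite{Cuff13} and sparsification by sampling \cite{LY94}. The main new elements are the converses, which hold for arbitrary stochastic decoders, and the constructions that hide collisions.

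Notation: Logarithms have base $2$, $[i:j]:=\{i,\ldots,j\}$, and $a^+:=\max\{a,0\}$. We write $p^n$ for the $n$-fold product of $p$, $\TV$ for total variation distance, $\KL$ for Kullback-Leibler divergence, and $H_b$ for the binary entropy function. The type of a sequence is its empirical distribution.

\section{Coding Theorems}\label{sec:coding}

In this section $X$ is arbitrary. It may, for instance, be an entire digital image.

\begin{definition}
An $(M,K)$-code consists of a seed $Q$, uniform on $[1:K]$ and independent of $X$, an encoder $p_{Z|XQ}$ with $Z\in[1:M]$, and a decoder $p_{\hat X|ZQ}$. In an $(M,\infty)$-code the seed may have any distribution. The least distortion $\E[\Delta(X,\hat X)]$ of an $(M,K)$-code with $d(p_X,p_{\hat X})\leq P$ is denoted $D(M,K,P)$.
\end{definition}

\begin{assumption}\label{as:d}
The divergence $d$ is defined for pairs of distributions on any finite set, vanishes exactly when its arguments agree, and satisfies the data processing inequality. The sets $\{q:d(p,q)\leq P\}$ are closed and convex.
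\end{assumption}

Total variation distance, Kullback-Leibler divergence, and the R\'enyi divergences of positive order all qualify, with the arguments in either order.

Fix an integer $T\geq2$. We model a no-reference metric as a rule that gives each realization a grade from $0$ to $T$, and we compare the grades of reconstructions with those of originals.

\begin{definition}
A critic is a map $g:\X\to[0:T]$. A code passes $g$ at level $P$ if some distribution $r$ on $[0:T]$ satisfies
\begin{align*}
d(p_{g(X)},r)\leq P,\qquad \TV(r,p_{g(\hat X)})\leq\frac1T .
\end{align*}
A panel of size $L$ is a nonempty set of at most $2^L$ critics. Let $\bar D(M,K,P,L)$ be the supremum, over panels of size $L$, of the least distortion of an $(M,K)$-code that passes every member of the panel at level $P$.
\end{definition}

\begin{remark}
All the critics obtained from one architecture with $L$ bits of parameters form a panel of size $L$. The code must pass all of them, including one trained against it. The tolerance $1/T$ reflects the finite accuracy of a measured histogram.
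\end{remark}

\begin{theorem}\label{thm:panel}
Let $L_0:=3T^2MK\log^2(2|\X|)$. Under Assumption \ref{as:d}, the following hold for all $P\geq0$ and $L\geq0$.
\begin{enumerate}
\item $D(M,\infty,P)-\frac2T\leq\bar D(M,K,P,L)\leq D(M,K,P)$.
\item If $L+T\leq MK$, then $\bar D(T^2M,K,P,L)\leq D(M,\infty,P)+\frac1T$, and deterministic decoders suffice.
\item If $L\geq L_0$, then $\bar D(M,K,P,L)\geq D(M,K,P)-\frac3T$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:panel}. The idea behind the last part is that, for a fixed encoder, the best decoder solves a transport problem from $MK$ points. Its dual solution is a nearest-prototype rule that can be stored in $L_0$ bits. Passing this one critic costs as much distortion as matching the entire distribution, however much noise the decoder adds.
\end{IEEEproof}

\begin{remark}
Thus $\bar D$ essentially takes only two values. Below the threshold, $2\log T$ extra message bits do the work of unlimited common randomness. Above it, nothing is gained by replacing distributions with realizations. Measured in bits of message and seed, the transition has width $2\log\log(2|\X|)+O(\log T)$.
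\end{remark}

The same threshold governs critics that are limited by data rather than by size. Following \cite{HWG25}, call $\Psi:\X^B\to\mathbb R$ a \emph{batch critic} if $2^{\Psi}$ has mean at most $1$ under $p_X^B$. The \emph{score} of a code is the mean of $\Psi$ under $p_{\hat X}^B$, that is, over $B$ independent uses of the code. By Jensen's inequality, a code with $p_{\hat X}=p_X$ has nonpositive score.

\begin{theorem}\label{thm:batch}
For every $B\geq1$, the following hold.
\begin{enumerate}
\item For every batch critic, some $(T^2M,K)$-code has distortion at most $D(M,\infty,0)+\frac1T$ and score at most $2T+\frac{B^2H(X)}{TMK}$.
\item For some batch critic, every $(M,K)$-code with distortion at most $D(M,K,0)-\frac3T$ has score at least $\frac{2B}{T^2}-L_0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:batch}.
\end{IEEEproof}

The score \emph{per reconstruction} therefore changes behavior at $B\approx MK$, up to polylogarithmic factors. If the \emph{total} score must stay bounded, Theorem \ref{thm:batch} only places the transition between $\sqrt{MK}$ and $MK$. This stricter requirement is the one made in \cite{HWG25}, and we examine it next.

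\section{On Algorithmic Realism}\label{sec:alg}

Now let the source be a block $X^n\sim p_X^n$, where $p_X$ is computable, and let distortion be averaged over the $n$ symbols. As in \cite{CYWSGT22}, assume that $\Delta(x,\hat x)=0$ exactly when $x=\hat x$. An \emph{algorithmic critic} is a lower semicomputable function $\Psi$ on finite strings over $\X$ such that $2^\Psi$ has mean at most $1$ under $p_X^\ell$ for every length $\ell$. It is applied to the concatenation of $B_n$ independent reconstructions, where $\frac1n\log B_n\to\beta\in[0,\infty)$.

\begin{definition}[\cite{HWG25}]\label{def:alg}
Distortion $D$ is achievable with algorithmic realism at rates $(R,C)$ if, for every $\epsilon>0$, there are $(\lfloor2^{n(R+\epsilon)}\rfloor,\lfloor2^{nC}\rfloor)$-codes for $X^n$, $n\geq1$, whose distortions have limit superior at most $D+\epsilon$ and whose scores are bounded above for each algorithmic critic. The least such $D$ is denoted $D^*(R,C,\beta)$.
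\end{definition}

All our statements hold for every sequence $\{B_n\}$ with exponent $\beta$. We abbreviate $S:=R+C$ and $H:=H(X)$.

Consider triples with $X\leftrightarrow U\leftrightarrow\hat X$ and $p_{\hat X}=p_X$. Let $\hat X^{(1)},\ldots,\hat X^{(k)}$ be conditionally independent copies of $\hat X$ given $U$, and put
\begin{align*}
\Gamma_k:=\frac1{k-1}\KL(p_{\hat X^{(1)}\cdots\hat X^{(k)}}\|p_X^k),\quad k\geq2,\qquad \Gamma_\infty:=I(\hat X;U).
\end{align*}
In particular, $\Gamma_2=I(\hat X^{(1)};\hat X^{(2)})$. For $2\leq k\leq\infty$, define
\begin{align*}
D_k(R,S)&:=\min\E[\Delta(X,\hat X)]\\
\mbox{subject to}&\quad I(X;U)\leq R,\quad\Gamma_k\leq S,
\end{align*}
and let $D_1(R)$ be the minimum without the last constraint. Then $D_1$ is the inverse of $R(\cdot,0)$, while $D_\infty(R,S)$ is the asymptotically least distortion under the constraint $p_{\hat X^n}=p_X^n$ \cite[Theorem 1]{SLY15}.

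All quantities in these programs depend continuously on the law of $(p_{X|U},p_{\hat X|U})$, which is a pair of points in a compact simplex. By Carath\'eodory's theorem, $U$ may be given a finite alphabet that depends only on $|\X|$ and $k$. Hence the minima are attained and are right-continuous in $(R,S)$. Moreover,
\begin{align}
\Gamma_\infty-\frac{|\X|\log(k+1)}{k-1}\leq\Gamma_k\leq\Gamma_\infty.\label{eq:Gamma}
\end{align}
Indeed, $(k-1)\Gamma_k=k\Gamma_\infty-I(\hat X^{(1)},\ldots,\hat X^{(k)};U)$. The last information is at least $\Gamma_\infty$, and it is at most $|\X|\log(k+1)$ because the type of the $k$ copies is a sufficient statistic. It follows that $D_k(R,S)\to D_\infty(R,S)$ as $k\to\infty$.

\begin{remark}
Apply Theorem \ref{thm:panel} to $X^n$ with $T=n$, $P=0$, $L=2^{n\lambda}$, and rates $R>0$ and $C$. Together with \cite[Theorem 1]{SLY15}, it shows that $\bar D$ tends to $D_1(R)$ if $\lambda<S$ and to $D_\infty(R,S)$ if $\lambda>S$.
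\end{remark}

\begin{theorem}\label{thm:alg}
For $R,C,\beta\geq0$,
\begin{align}
D^*(R,C,\beta)=\begin{cases}D_1(R),&\beta\leq S/2,\\ D_\infty(R,S),&\beta\geq\min\{S,H/2\}.\end{cases}\label{eq:exact}
\end{align}
In general,
\begin{align}
&D_\infty(R,S+(H-2\beta)^+)\leq D^*(R,C,\beta)\leq D_\infty(R,S),\label{eq:sandwich}\\
&D^*(R,C,\beta)\geq D_k(R,S)\quad\mbox{if }k\geq2\mbox{ and }\beta>\left(1-\tfrac1k\right)S.\label{eq:stair}
\end{align}
If $0<S<H$, then
\begin{align}
\lim_{\beta\downarrow S/2}D^*(R,C,\beta)=D_2(R,S),\qquad\lim_{\beta\uparrow\min\{S,H/2\}}D^*(R,C,\beta)=D_\infty(R,S).\label{eq:limits}
\end{align}
\end{theorem}
\begin{IEEEproof}
Appendix \ref{app:ach} proves the upper bound in (\ref{eq:sandwich}), the bound $D^*\leq D_1(R)$ for $\beta\leq S/2$, and the bound $\limsup_{\beta\downarrow S/2}D^*\leq D_2(R,S)$. Appendix \ref{app:conv} proves (\ref{eq:stair}) and the lower bound in (\ref{eq:sandwich}), which implies $D^*\geq D_1(R)$. The remaining claims follow from (\ref{eq:Gamma}) and right-continuity.
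\end{IEEEproof}

The next result answers the question raised in \cite{HWG25}.

\begin{theorem}\label{thm:cr}
Let $0<R<H$. Then $D^*(R,C,\beta)=D_1(R)$ if and only if
\begin{align*}
R+C\geq\min\{2\beta,H\}.
\end{align*}
In other words, the least common randomness rate at which the rate-distortion-perception function is achievable is $(\min\{2\beta,H\}-R)^+$. Moreover, $D_2(R,S)>D_1(R)$ for $S<H$, so the distortion jumps at $\beta=S/2$.
\end{theorem}
\begin{IEEEproof}
Sufficiency follows from Theorem \ref{thm:alg}, since $D_\infty(R,S)=D_1(R)$ for $S\geq H$. By (\ref{eq:stair}) with $k=2$, it remains to prove the last assertion. We show that every triple attaining $D_1(R)$ has $\Gamma_2=H$.

The function $D_1$ is convex, nonincreasing, and zero exactly on $[H,\infty)$. It is therefore strictly decreasing on $[0,H]$ and has a subgradient $-\lambda<0$ at $R$. An optimal triple thus satisfies $I(X;\hat X)=I(X;U)=R$, and $p_{X\hat X}$ minimizes $\E[\Delta(X,\hat X)]+\lambda\KL(p_{X\hat X}\|p_X^2)$ among couplings of $p_X$ with itself. Since $t\log t$ has slope $-\infty$ at $0$, the minimizer is strictly positive. The Lagrange conditions then give
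\begin{align*}
p_{X\hat X}(x,y)=a(x)b(y)2^{-\Delta(x,y)/\lambda}
\end{align*}
for some positive functions $a$ and $b$. For $y\neq y'$, the difference $\Delta(x,y)-\Delta(x,y')$ is negative at $x=y$ and positive at $x=y'$. Hence the distributions $p_{X|\hat X=y}$, $y\in\X$, are distinct.

On the other hand, $I(X;U)=I(X;\hat X)$ and the Markov chain imply $I(X;U|\hat X)=0$. So $p_{X|U=u}=p_{X|\hat X=y}$ whenever $p_{U\hat X}(u,y)>0$. It follows that $\hat X$ is a function of $U$, and $\Gamma_2=H$.
\end{IEEEproof}

For $r\in[0,1]$, let $\delta_r\in[0,\frac12]$ solve $1-H_b(\delta_r)=r$, and let $\rho_r:=1-2\delta_r$.

\begin{theorem}\label{thm:binary}
For the uniform binary source with Hamming distortion and $R,S\in[0,1]$,
\begin{align*}
D_1(R)=\frac{1-\rho_R}2,\quad D_2(R,S)=\frac{1-\rho_R\sqrt{\rho_S}}2,\quad D_\infty(R,S)=\frac{1-\rho_R\rho_S}2.
\end{align*}
\end{theorem}
\begin{IEEEproof}
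Take $\X=\{\pm1\}$, $a:=\E[X|U]$, and $b:=\E[\hat X|U]$, so that the distortion is $(1-\E[ab])/2$. The function
\begin{align}
F(t):=1-H_b\Big(\frac{1-t}2\Big)=(\log e)\sum_{m\geq1}\frac{t^{2m}}{2m(2m-1)}\label{eq:F}
\end{align}
is increasing and convex in $t^2$. We have $I(X;U)=\E[F(a)]$, $\Gamma_\infty=\E[F(b)]$, and $\Gamma_2=F(\E[b^2])$. The constraints therefore give $\E[a^2]\leq\rho_R^2$ and, in the three cases, $\E[b^2]\leq1$, $\E[b^2]\leq\rho_S$, and $\E[b^2]\leq\rho_S^2$. Apply the Cauchy-Schwarz inequality. Equality holds when $U$ is uniform on $\{\pm1\}$ and $a,b$ are the appropriate multiples of $U$.
\end{IEEEproof}

Setting $R=S=\frac12$ yields the three numbers quoted in the introduction.

\section{Connection with Constant-Weight Codes}\label{sec:cw}

Theorem \ref{thm:alg} does not give the value of $D^*$ for $S/2<\beta<\min\{S,H/2\}$. We now identify an obstacle. In this range the decoder wants outputs that are close to the codeword but far from one another, which is a packing problem.

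Let $\omega(\delta,\gamma)$ be the infimum of the numbers $\omega$ such that, for all large $n$, there are at least $2^{n\gamma}$ binary words of length $n$ and weight at most $\omega n$ with pairwise distances at least $\delta n$. This is the asymptotic constant-weight code problem. For $\gamma>0$ and $\delta<\frac12$, the Johnson bound \cite{Johnson62} gives
\begin{align*}
\eta(\delta,\gamma):=\omega(\delta,\gamma)-\frac{1-\sqrt{1-2\delta}}2\geq0.
\end{align*}

\begin{theorem}\label{thm:cw}
Consider the uniform binary source with Hamming distortion, $R>0$, and $0.05\leq S<1$. There is a constant $c>0$, depending only on $R$, such that for all sufficiently small $\gamma>0$,
\begin{align*}
D_2(R,S+\gamma)+c\,\eta\Big(\delta_{S+\gamma},\frac\gamma2\Big)\leq D^*\Big(R,C,\frac{S+\gamma}2\Big)\leq D_2(R,S-\gamma)+\eta(\delta_{S-\gamma},\gamma).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:cw}.
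\end{IEEEproof}

\begin{remark}
We have $D_2(R,S\pm\gamma)=D_2(R,S)+O(\gamma)$. The Gilbert-Varshamov argument gives $\eta=O(\sqrt\gamma)$. The spherical code bound of \cite{KL78}, applied to the centered words of the most frequent weight, gives $\eta=\Omega(\sqrt{\gamma/\log(1/\gamma)})$. So the growth of $D^*$ after the jump lies between these two orders. Deciding whether it is of order $\sqrt\gamma$ amounts to deciding whether the Gilbert-Varshamov bound has the correct order near the Johnson radius. We know of no result that settles this question.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For every finite source, a shortage of common randomness costs distortion only when the critic is about large enough to store one prototype per message-seed pair, and from then on it costs as much as it does under the distribution-based constraint. Under algorithmic realism, the rate-distortion-perception function is lost earlier, exactly at the birthday bound. Our results concern fixed-length codes, and they leave the distortion in the window $S/2<\beta<\min\{S,H/2\}$ undetermined. Theorem \ref{thm:cw} shows that closing this window requires progress on constant-weight codes.

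\appendices

\section{Proof of Theorem \ref{thm:panel}}\label{app:panel}

Let $\mathcal Q:=\{q:d(p_X,q)\leq P\}$, and let $\sigma(h):=\max_{q\in\mathcal Q}\E_q[h]$ for $h:\X\to[0,1]$.

\begin{lemma}\label{lem:dual}
Let $\mathcal J$ be finite and $c:\mathcal J\times\X\to[0,1]$. Let $\mathcal K$ be a nonempty compact convex set of laws of $(J,Y)\in\mathcal J\times\X$ that is closed under passing $Y$ through a channel. Let $c^*$ be the minimum of $\E_\pi[c]$ over $\pi\in\mathcal K$ with $\pi_Y\in\mathcal Q$. Then some $h:\X\to[0,1]$ satisfies
\begin{align*}
\E_\pi[c(J,Y)+h(Y)]\geq c^*+\sigma(h)\quad\mbox{for all }\pi\in\mathcal K.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Take $\pi\in\mathcal K$ and $q\in\mathcal Q$. A maximal coupling gives a channel that turns $\pi_Y$ into $q$ and changes $Y$ with probability $\TV(\pi_Y,q)$. Hence
\begin{align*}
c^*\leq\E_\pi[c]+\TV(\pi_Y,q)=\max_{h:\X\to[0,1]}\{\E_\pi[c(J,Y)+h(Y)]-\E_q[h]\}.
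\end{align*}
Minimize over $(\pi,q)$ and apply the minimax theorem.
\end{IEEEproof}

\begin{lemma}\label{lem:pass}
Let $h:\X\to[0,1]$. A code that passes $g:=\lfloor Th\rfloor$ at level $P$ satisfies $\E[h(\hat X)]\leq\sigma(h)+\frac2T$.
\end{lemma}
\begin{IEEEproof}
Let $r$ be the distribution in the definition of passing. Let $W(\cdot|t)$ be the law of $X$ given $g(X)=t$, or $p_X$ if $t$ is not a value of $g$. The channel $W$ maps $p_{g(X)}$ to $p_X$, so by data processing it maps $r$ to some $q\in\mathcal Q$. Let $\phi(t)\in[0,1]$ be the mean of $h$ under $W(\cdot|t)$. Then $h(y)\leq\phi(g(y))+\frac1T$ for all $y$, and therefore $\E[h(\hat X)]\leq\E_r[\phi]+\frac2T=\E_q[h]+\frac2T$.
\end{IEEEproof}

\begin{lemma}\label{lem:proto}
There is a panel $\mathcal G_0$ of size $L_0$ with the following property. For every $(M,K)$-code, some $h:\X\to[0,1]$ satisfies $\lfloor Th\rfloor\in\mathcal G_0$ and
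\begin{align}
\E[\Delta(X,\hat X)]+\E[h(\hat X)]-\sigma(h)\geq D(M,K,P)-\frac1T.\label{eq:proto}
\end{align}
\end{lemma}
\begin{IEEEproof}
Put $N:=MK$, $\ell:=\log(2|\X|)$, and $s:=\lceil2T^2\ell\rceil$. Let $\mathcal G_0$ consist of the critics $g$ for which there are points $x_{j,i}\in\X$ and real numbers $r_{j,t}$ such that
\begin{align*}
\{y:g(y)\geq t\}=\bigcup_{j=1}^N\Big\{y:\frac1s\sum_{i=1}^s\Delta(x_{j,i},y)\leq r_{j,t}\Big\},\quad t\in[1:T].
\end{align*}
Once the points are fixed, each $r_{j,t}$ can produce at most $|\X|+1$ sets. So $\log|\mathcal G_0|\leq N(s+T)\ell\leq L_0$.

Fix a code. Identify $J:=(Q,Z)$ with an element of $[1:N]$, omitting values of probability zero. Let $c(j,y):=\E[\Delta(X,y)|J=j]$. With this encoder, every decoder has distortion $\E[c(J,\hat X)]$. For each $j$, draw $x_{j,1},\ldots,x_{j,s}$ independently from $p_{X|J=j}$, and set $\tilde c(j,y):=\frac1s\sum_i\Delta(x_{j,i},y)$. By Hoeffding's inequality, $\max_y|\tilde c(j,y)-c(j,y)|$ exceeds $\frac1{2T}$ with probability at most $2|\X|e^{-s/(2T^2)}<1$. We may therefore fix the points so that $|\tilde c-c|\leq\frac1{2T}$ everywhere.

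Apply Lemma \ref{lem:dual} to $\tilde c$ and the set of all joint laws with first marginal $p_J$. Each such law corresponds to a decoder, so $c^*\geq D(M,K,P)-\frac1{2T}$. We obtain $h_0:\X\to[0,1]$ such that $v_j:=\min_y\{\tilde c(j,y)+h_0(y)\}$ satisfies $\E[v_J]\geq c^*+\sigma(h_0)$. Define
\begin{align*}
h(y):=\max_j\,(v_j-\tilde c(j,y))^+ .
\end{align*}
Then $0\leq h\leq h_0$ and $\tilde c(j,y)+h(y)\geq v_j$. Consequently $\E[\tilde c(J,\hat X)+h(\hat X)]\geq c^*+\sigma(h)$, which gives (\ref{eq:proto}). Finally, $\lfloor Th\rfloor\in\mathcal G_0$, with $r_{j,t}=v_j-t/T$.
\end{IEEEproof}

\emph{Parts 1 and 3.} The upper bound in part 1 follows from data processing. The laws of $(X,\hat X)$ produced by $(M,\infty)$-codes form the convex hull of those produced by deterministic $(M,1)$-codes, and they include those produced by $(M,K)$-codes. Apply Lemma \ref{lem:dual} to this set with $J=X$ and $c=\Delta$. By Lemma \ref{lem:pass}, the single critic $\lfloor Th\rfloor$ enforces the lower bound in part 1. Part 3 follows from Lemmas \ref{lem:pass} and \ref{lem:proto}.

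\emph{Part 2.} We use the following \emph{balanced encoder}. Suppose that distributions $\mu_{i,z}$ on the source alphabet are given for $i\in[1:K]$ and $z\in[1:M']$. Given $Q=i$, let $Z$ be uniform, let $\tilde X\sim\mu_{i,Z}$, and let $X\sim p_X$ be maximally coupled with $\tilde X$. Then $X$ is independent of $Q$, so $p_{Z|XQ}$ is a valid encoder. The pair $(Q,Z)$ is exactly uniform, and
\begin{align}
\mathbb P(X\neq\tilde X)=\frac1K\sum_{i=1}^K\TV\Big(\frac1{M'}\sum_{z=1}^{M'}\mu_{i,z},\,p_X\Big).\label{eq:balanced}
\end{align}

Let $Y$ be the output of an $(M,\infty)$-code attaining $D(M,\infty,P)$. We have $p_{Y|X}(y|x)\leq m(y):=\E[\sum_zp_{Y|ZQ}(y|z,Q)]$ and $\sum_ym(y)=M$. Hence
\begin{align}
\sum_yp_Y(y)\sum_x\frac{p_{X|Y}(x|y)^2}{p_X(x)}=\sum_{x,y}p_{X|Y}(x|y)p_{Y|X}(y|x)\leq M.\label{eq:chi}
\end{align}
Put $M':=T^2M$, and draw $M'K$ codewords $Y_{i,z}$ independently from $p_Y$. Use the balanced encoder with $\mu_{i,z}:=p_{X|Y}(\cdot|Y_{i,z})$, and decode to $Y_{Q,Z}$. By (\ref{eq:chi}) and independence, the expected $\chi^2$ divergence of $\frac1{M'}\sum_z\mu_{i,z}$ from $p_X$ is at most $M/M'=1/T^2$. Since $\TV\leq\frac12\sqrt{\chi^2}$, the mean of (\ref{eq:balanced}) is at most $\frac1{2T}$. So the distortion, averaged over codebooks, is at most $D(M,\infty,P)+\frac1{2T}$.

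The output distribution of the code is the empirical distribution of the $T^2MK$ codewords. Given a panel of size $L$, apply Hoeffding's inequality to each critic $g$ and each set of grades. Except with probability
\begin{align*}
2^{L+T+1}e^{-2MK}\leq2(2/e^2)^T\leq\frac1{2T},
\end{align*}
we have $\TV(p_{g(Y)},p_{g(\hat X)})\leq\frac1T$ for all $g$ in the panel. The code then passes, with $r=p_{g(Y)}$. Conditioning on an event of probability at least $1-\alpha$ raises the mean of a $[0,1]$-valued variable by at most $\alpha$. Some passing code therefore has distortion at most $D(M,\infty,P)+\frac1T$.

\section{Proof of Theorem \ref{thm:batch}}\label{app:batch}

For part 1, use the random code just constructed, with $P=0$ and $N:=T^2MK$ codewords. Let $\bar q$ be the law of the batch, averaged over codebooks. Given the $B$ codeword indices, the batch consists of independent source samples and exact copies of them. Its divergence from $p_X^B$ is then $H(X)$ times the number of copies. By convexity, $\KL(\bar q\|p_X^B)\leq\binom B2H(X)/N$.

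The function $\Psi_0:=\log(1+2^\Psi)$ is nonnegative and exceeds $\Psi$. By the Donsker-Varadhan inequality, $\E_{\bar q}[\Psi_0]\leq1+\KL(\bar q\|p_X^B)$. By Markov's inequality, the score exceeds $2T$ times this bound with probability at most $\frac1{2T}$ over the codebook. Condition on the complementary event as before.

For part 2, write $f_g(y):=(g(y)-\E[g(X)])/T$ and
\begin{align*}
\Psi(y_1,\ldots,y_B):=\log\Big(\frac1{|\mathcal G_0|}\sum_{g\in\mathcal G_0}\prod_{b=1}^B\exp\Big(\frac4Tf_g(y_b)-\frac2{T^2}\Big)\Big).
\end{align*}
This is a batch critic by Hoeffding's lemma. If a code has distortion at most $D(M,K,0)-\frac3T$, then (\ref{eq:proto}) with $P=0$ gives $\E[h(\hat X)]-\E[h(X)]\geq\frac2T$. So $g=\lfloor Th\rfloor\in\mathcal G_0$ satisfies $\E[f_g(\hat X)]\geq\frac1T$. Keeping only this term of the sum proves the claim.

\section{Achievability Part of Theorem \ref{thm:alg}}\label{app:ach}

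The use of Jensen's inequality in the next lemma is familiar from channel resolvability \cite{Hayashi11}.

\begin{lemma}\label{lem:mix}
Let $\nu_1,\ldots,\nu_N$ be i.i.d. random distributions on a finite set, with mean $p$ and $p_{\min}:=\min_yp(y)>0$. Given these, draw $Y_1,\ldots,Y_B$ independently from $\frac1N\sum_j\nu_j$, and draw $Y,Y'$ independently from $\nu_1$. Let $\Lambda(y,y'):=p_{YY'}(y,y')/(p(y)p(y'))$. Then
\begin{align*}
\KL(p_{Y_1\cdots Y_B}\|p^B)\leq\frac{B^2}N\E\Big[\log\Big(1+\frac{\Lambda(Y,Y')}N\Big)\Big]+\frac{B^3}{N^2}\log\frac1{p_{\min}}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Generate $Y_b$ from $\nu_{J_b}$, where the $J_b$ are independent and uniform. Fix $b$, and let $\mu_j$ be the conditional mean of $\nu_j$ given the first $b-1$ samples and their indices. Under this conditioning, $Y_b$ has law $\bar\mu:=\frac1N\sum_j\mu_j$. By convexity, the $b$th term in the chain rule for the divergence is at most $\E[\KL(\bar\mu\|p)]$.

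Given $J_1,\ldots,J_{b-1}$, the $\mu_j$ are independent with mean $p$. Applying Jensen's inequality to the $\mu_i$ with $i\neq j$ yields
\begin{align*}
\E[\KL(\bar\mu\|p)]\leq\frac1N\sum_j\E\Big[\sum_y\mu_j(y)\log\Big(\frac{N-1}N+\frac{\mu_j(y)}{Np(y)}\Big)\Big].
\end{align*}
An index $j$ that has not been used has $\mu_j=p$ and contributes zero to the sum. An index used once contributes at most $\E[\log(1+\Lambda(Y,Y')/N)]$, and there are at most $B$ such indices. An index used more than once contributes at most $\log(1/p_{\min})$, and the expected number of these is at most $B^2/N$. Now sum over $b$.
\end{IEEEproof}

\begin{lemma}\label{lem:code}
Let $I(X;U)\leq R$ and $3\beta\leq2S$. For each $n$, let $(X^n,U^n)\sim p_{XU}^n$. Let $\nu$ be a random distribution on $\X^n$ with mean $p_X^n$, which is a function of $U^n$ and of an independent finite random variable. Given all these, draw $Y^n$ and $Y'^n$ independently from $\nu$, and define $\Lambda$ as in Lemma \ref{lem:mix} with $p=p_X^n$. If $\frac1n\sum_t\E[\Delta(X_t,Y_t)]\leq D$ and
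\begin{align}
\E[\log(1+2^{-nS}\Lambda(Y^n,Y'^n))]\leq2^{-n(2\beta-S)+o(n)}\label{eq:paircond}
\end{align}
for all large $n$, then $D^*(R,C,\beta)\leq D$.
\end{lemma}
\begin{IEEEproof}
Fix $\epsilon\in(0,1)$. Assign an independent copy of $(U^n,\nu)$ to each of the $N=2^{n(S+\epsilon)+o(n)}$ message-seed pairs. Use the balanced encoder with the distributions $p^n_{X|U}(\cdot|U^n)$, and let the decoder sample from the corresponding $\nu$. The soft-covering lemma \cite{Cuff13} states that the mean of (\ref{eq:balanced}) vanishes when the message rate exceeds $I(X;U)$. So the average distortion is at most $D+o(1)$. By Lemma \ref{lem:mix}, the law of the batch, averaged over codebooks, has divergence at most $2^{-n\epsilon+o(n)}$ from $p_X^{nB_n}$.

Enumerate the algorithmic critics as $\Psi_1,\Psi_2,\ldots$, and let $\Psi_0:=\log(1+\sum_{i\geq1}2^{\Psi_i-i})$. Then $\Psi_0\geq0$ and $\Psi_i\leq\Psi_0+i$. By the Donsker-Varadhan inequality, the average score of $\Psi_0$ is at most $2$ for large $n$. This score is therefore at most $4/\epsilon$ with probability at least $1-\epsilon/2$ over the codebook. Conditioning on that event yields a code with distortion at most $D+\epsilon/2+o(1)$ and score at most $4/\epsilon+i$ under each $\Psi_i$. The finitely many small $n$ do not affect boundedness.
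\end{IEEEproof}

We apply this construction with $\nu=p^n_{\hat X|U}(\cdot|U^n)$ for three choices of the triple.

First let $\beta\leq S/2$, and take a triple attaining $D_1(R)$. The left side of (\ref{eq:paircond}) is $O(n)$, so (\ref{eq:paircond}) holds and $D^*\leq D_1(R)$.

Next let $S>0$, and take a triple attaining $D_2(R,S)$. With probability $\alpha\in(0,1)$, replace $\hat X$ by an independent sample of $p_X$. The distortion increases by at most $\alpha$, and by convexity $\Gamma_2\leq(1-\alpha)^2S<S$. The R\'enyi divergence $\Gamma_{2,s}$ of order $1+s$ of $p_{\hat X^{(1)}\hat X^{(2)}}$ from $p_X^2$ tends to $\Gamma_2$ as $s\downarrow0$. Fix $s\in(0,1]$ with $\Gamma_{2,s}<S$. Since $\ln(1+x)\leq x^s/s$, the left side of (\ref{eq:paircond}) is $O(2^{-ns(S-\Gamma_{2,s})})$. Hence $D^*\leq D_2(R,S)+\alpha$ whenever $2\beta-S\leq\min\{s(S-\Gamma_{2,s}),S/3\}$. Let $\alpha\to0$.

Finally, take a triple attaining $D_\infty(R,S)$; this is the argument of \cite{SLY15}. Soft covering now also applies to the output, whose expected total variation distance from $p_X^n$ vanishes. A maximal coupling at the decoder makes the output exactly $p_X^n$ at a vanishing cost in distortion. All scores are then nonpositive, so $D^*\leq D_\infty(R,S)$ for every $\beta$.

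\section{Converse Part of Theorem \ref{thm:alg}}\label{app:conv}

Fix an achievable $D$, a small $\epsilon>0$, and a sequence of codes as in Definition \ref{def:alg}. Call a sequence of sets \emph{effective} if the sets are computably enumerable uniformly in $n$. The sets used below are defined by strict inequalities between computable quantities and rational thresholds, so they are effective.

\begin{lemma}\label{lem:test}
The codes have the following two properties.
\begin{enumerate}
\item Let $m_n$ be computable, with $m_n\leq B_n$ for large $n$. If $E_n\subseteq(\X^n)^{m_n}$ is effective and has exponentially small probability under $p_X^{nm_n}$, then $p_{\hat X^n}^{m_n}(E_n)\to0$.
\item Let $k\geq2$, $\alpha>0$, and $0\leq\kappa<S'$. Let $G_n\subseteq(\X^n)^k$ be effective, with $p_X^{nk}(G_n)\leq2^{-n\theta+o(n)}$. Suppose that, for infinitely many $n$, $p_{\hat X^n}$ is a mixture $\sum_jw_j\nu_j$ of at most $2^{nS'+1}$ distributions, in which those with $\nu_j^k(G_n)\geq\alpha2^{-n\kappa}$ have total weight at least $\alpha$. Then
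\begin{align*}
\min\{k\beta,\theta\}\leq(k-1)S'+\kappa.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For part 1, choose $n_0$ and a rational $\xi>0$ such that $p_X^{nm_n}(E_n)\leq2^{-n\xi}$ for $n\geq n_0$. Then
\begin{align*}
\Psi(y):=\log\Big(\frac12+\sum_{n\geq n_0}\frac{2^{n\xi}}{4n^2}\,1\{y\mbox{ has a prefix in }E_n\}\Big)
\end{align*}
is an algorithmic critic. For large $n$, the score of the $n$th code is at least $-1+p_{\hat X^n}^{m_n}(E_n)(n\xi-2\log n-1)$. The scores are bounded above, so the probability vanishes.

For part 2, suppose the conclusion fails, and choose a rational $\beta'$ with
\begin{align*}
(k-1)S'+\kappa<k\beta'<\min\{k\beta,\theta,kS'\}.
\end{align*}
Put $m:=\lceil2^{n\beta'}\rceil$ and $N:=\lfloor2^{nS'+1}\rfloor$, so that $m\leq\min\{B_n,N\}$ for large $n$. Let $E_n$ be the event that some $k$ of the first $m$ blocks, at distinct positions, form an element of $G_n$. Under the source law, its probability is at most $m^k2^{-n\theta+o(n)}$, which is exponentially small. We show that under the code its probability tends to $1$ along the given values of $n$, which contradicts part 1.

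Split each component into $\lceil Nw_j\rceil$ equal copies. There are now at most $2N$ components, each of weight at most $1/N$. Let $\mathcal J$ index those with $\nu_j^k(G_n)\geq\alpha2^{-n\kappa}$. By H\"older's inequality, $\sum_{j\in\mathcal J}w_j^k\geq\alpha^k/(2N)^{k-1}$.

Draw a Poisson number of blocks with mean $m/2$. This number exceeds $m$ with probability at most $2/m$. The numbers of blocks drawn from the different components are independent Poisson variables with means $mw_j/2\leq\frac12$. Component $j$ thus receives at least $k$ blocks with probability at least $e^{-1/2}(mw_j/2)^k/k!$. For $j\in\mathcal J$, its first $k$ blocks then lie in $G_n$ with probability at least $\alpha2^{-n\kappa}$. The probability that this happens for no $j$ is at most
\begin{align*}
\exp\Big(-\frac{e^{-1/2}\alpha^{k+1}}{k!}\cdot\frac{2^{-n\kappa}(m/2)^k}{(2N)^{k-1}}\Big),
\end{align*}
which vanishes by the choice of $\beta'$.
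\end{IEEEproof}

Let $J:=(Q,Z)$ and $\nu_j:=p_{\hat X^n|J=j}$. Let $\tau$ be uniform on $[1:n]$ and independent of everything else, and put $U:=(J,\tau)$. Then $X_\tau\leftrightarrow U\leftrightarrow\hat X_\tau$ is a Markov chain, $\E[\Delta(X_\tau,\hat X_\tau)]\leq D+\epsilon+o(1)$, and
\begin{align*}
I(X_\tau;U)\leq\frac1nI(X^n;J)=\frac1nI(X^n;Z|Q)\leq R+\epsilon.
\end{align*}
Apply part 1 of Lemma \ref{lem:test}, with $m_n=1$, to the blocks whose type is farther than a rational $\xi>0$ from $p_X$. It shows that the type of $\hat X^n$ converges to $p_X$ in probability. Hence $p_{\hat X_\tau}\to p_X$. We next bound $\Gamma_k$ and $\Gamma_\infty$ for these triples. The compactness noted in Section \ref{sec:alg} then lets us send $n\to\infty$ along a subsequence, and afterwards $\epsilon\to0$.

\emph{Proof of (\ref{eq:stair}).} Take $\epsilon$ so small that $k\beta>(k-1)(S+\epsilon)$. We claim that $\limsup_n\Gamma_k\leq S+\epsilon$. Otherwise there are a rational $\theta>(k-1)(S+\epsilon)$ and a $\xi>0$ such that $(k-1)\Gamma_k\geq\theta+\xi$ for infinitely many $n$. Let $G_n$ be the set of $k$-tuples of blocks whose joint type $\pi$ satisfies $\KL(\pi\|p_X^k)>\theta$. The method of types gives $p_X^{nk}(G_n)\leq2^{-n\theta+o(n)}$.

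Draw $J$, and then draw $k$ blocks independently from $\nu_J$. The mean of their joint type $\pi$ is exactly the law of $k$ conditionally independent copies of $\hat X_\tau$ given $U$. By convexity, $\E[\KL(\pi\|p_X^k)]\geq\theta+\xi$. This divergence is bounded by a constant, so $\E[\nu_J^k(G_n)]\geq2\alpha$ for some $\alpha>0$ independent of $n$. The indices with $\nu_j^k(G_n)\geq\alpha$ therefore have total probability at least $\alpha$. This contradicts part 2 of Lemma \ref{lem:test} with $S'=S+\epsilon$ and $\kappa=0$.

\emph{Proof of the lower bound in (\ref{eq:sandwich}).} Let $H_0:=\min\{2\beta,H\}$. We claim that $\liminf_n\frac1nH(\hat X^n)\geq H_0$. Otherwise, $H(\hat X^n)\leq n(H_0-2\xi)$ for some $\xi>0$ and infinitely many $n$. Apply Markov's inequality to $-\log p_{\hat X^n}(\hat X^n)$. For these $n$ it gives a set $A_n$ of at most $2^{n(H_0-\xi)}$ blocks whose probability is at least $2\alpha:=\xi/(H_0-\xi)$.

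Choose a rational $\theta\in(H-\xi,H)$, and let $\mathcal T_n:=\{y:p_X^n(y)<2^{-n\theta}\}$. The complement of $\mathcal T_n$ has exponentially small source probability, so $p_{\hat X^n}(\mathcal T_n)\to1$ by part 1 of Lemma \ref{lem:test}. The set $G_n:=\{(y,y):y\in\mathcal T_n\}$ satisfies $p_X^{2n}(G_n)\leq2^{-n\theta}$. Write $p_{\hat X^n}$ as a mixture of the point masses on $A_n\cap\mathcal T_n$, whose total weight is eventually at least $\alpha$, and one further component. Part 2 of Lemma \ref{lem:test}, with $k=2$, $S'=H_0-\xi$, and $\kappa=0$, gives $\min\{2\beta,\theta\}\leq H_0-\xi$. This is false, and the claim follows.

Since $H(\hat X^n)\leq H(J)+nH(\hat X_\tau|U)$, we conclude that
\begin{align*}
I(\hat X_\tau;U)\leq H-H_0+S+\epsilon+o(1)=S+(H-2\beta)^++\epsilon+o(1).
\end{align*}

\section{Proof of Theorem \ref{thm:cw}}\label{app:cw}

Put $\beta:=(S+\gamma)/2$, where $\gamma\leq S/3$ and $S+\gamma<1$.

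\emph{Upper bound.} Since $S\geq0.05$, we have $\delta_S<\frac38$. Two random words of weight $\omega n$ have relative distance exponentially concentrated around $2\omega(1-\omega)$, and this exceeds $\delta_S$ for some $\omega<\frac14$. Greedy selection therefore shows that $\omega(\delta_{S-\gamma},\gamma)<\frac14$ for small $\gamma$. Fix $\omega$ strictly between these two numbers, and let $\mathcal C\subseteq\{0,1\}^n$ be a corresponding set of at least $2^{n\gamma}$ words.

Let $U$ be uniform and let $X$ differ from $U$ with probability $\delta_R$. Let $\nu$ be uniform on $U^n\oplus V(\mathcal C)$, where $V$ is a uniformly random permutation of the coordinates. The mean of $\nu$ is uniform, and the distortion is at most $\delta_R+\rho_R\omega$.

The word $Y^n\oplus Y'^n$ is independent of $Y^n$ and has a permutation-invariant law. So $\Lambda\leq2^n/\binom ni$ at pairs at distance $i$. The distance is zero with probability at most $2^{-n\gamma}$. Otherwise it lies in $[\delta_{S-\gamma}n,n/2]$, in which case $\Lambda\leq(n+1)2^{n(S-\gamma)}$. Thus (\ref{eq:paircond}) holds, and Lemma \ref{lem:code} gives
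\begin{align*}
D^*\leq\delta_R+\rho_R\,\omega(\delta_{S-\gamma},\gamma)=D_2(R,S-\gamma)+\rho_R\,\eta(\delta_{S-\gamma},\gamma).
\end{align*}

\emph{Lower bound.} We need a stable form of the inequality used in Theorem \ref{thm:binary}.

\begin{lemma}\label{lem:stab}
There is a continuous function $c:(0,1)\to(0,\infty)$ with the following property. If $\rho\in(0,1)$, $\mu>0$, and the random variables $a,b\in[0,1]$ satisfy $\E[F(a)]\leq F(\rho)$ and $\E[b^2]\leq\mu^2$, then
\begin{align*}
\rho\mu-\E[ab]\geq c(\rho)(\mu-\E[b]).
\end{align*}
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:F}), $\tilde F(u):=F(\sqrt u)$ has second derivative at least $(\log e)/6$. Expanding at $\rho^2$ gives
\begin{align*}
\tilde F'(\rho^2)(\rho^2-\E[a^2])\geq\frac{\log e}{12}\E[(a^2-\rho^2)^2]\geq\frac{\rho^2\log e}{12}\E[(a-\rho)^2].
\end{align*}
So $\E[(a-\rho)^2]\leq c_1(\rho^2-\E[a^2])$ for some $c_1\geq1$ that is continuous in $\rho$. With $\lambda:=\mu/\rho$,
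\begin{align*}
2\mu(\mu-\E[b])&=\E[(b-\mu)^2]+\mu^2-\E[b^2]\\
&\leq2c_1\big(\E[(b-\lambda a)^2]+\lambda^2(\rho^2-\E[a^2])+\mu^2-\E[b^2]\big)\\
&=4c_1\lambda(\rho\mu-\E[ab]).
\end{align*}
Take $c(\rho):=\rho/(2c_1)$.
\end{IEEEproof}

Now take $\X=\{\pm1\}$, an achievable $D$, and codes as in Appendix \ref{app:conv}, with $\epsilon<\gamma/12$. Choose a rational $\delta\in[\delta_{S+\gamma},\frac12)$ with $\theta:=1-H_b(\delta)>S+\frac34\gamma$. Let $G_n$ be the set of pairs at distance at most $\delta n$, so that $p_X^{2n}(G_n)\leq2^{-n\theta}$. Apply part 2 of Lemma \ref{lem:test} with $k=2$, $S'=S+\epsilon$, and $\kappa=\frac23\gamma$. Since $\min\{2\beta,\theta\}>S'+\kappa$, the indices $j$ with $\nu_j^2(G_n)\geq2^{-n\kappa}$ have vanishing total probability.

The indices $j=(i,z)$ with $p_{Z|Q}(z|i)<2^{-n(R+2\epsilon)}$ have total probability at most $2^{-n\epsilon}$. For all large $n$, we can therefore fix an index $j$ of neither kind whose conditional distortion is at most $D+2\epsilon$.

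Let $a_t:=\E[X_t|J=j]$ and $b_t:=\E[\hat X_t|J=j]$. Because $p_{X^n|J=j}\leq p_X^n/p_{Z|Q}(z|i)$,
\begin{align*}
\sum_tF(a_t)\leq\KL(p_{X^n|J=j}\|p_X^n)\leq n(R+2\epsilon).
\end{align*}
Also, $\sum_tb_t^2$ is the expected inner product of two independent samples from $\nu_j$. Hence $\frac1n\sum_tb_t^2\leq\mu^2:=\rho_{S+\gamma}+2\cdot2^{-n\kappa}$.

Put $\rho:=\rho_{R+2\epsilon}$ and $\omega_n:=\frac1{2n}\sum_t(1-|b_t|)$. The conditional distortion equals $\frac12(1-\frac1n\sum_ta_tb_t)$. Lemma \ref{lem:stab}, applied to $(|a_\tau|,|b_\tau|)$, gives
\begin{align}
D+2\epsilon\geq\frac{1-\rho\mu}2+c(\rho)\Big(\omega_n-\frac{1-\mu}2\Big).\label{eq:final}
\end{align}

Under $\nu_j$, the mean distance from the word $(\operatorname{sign}b_t)_t$, with ties broken arbitrarily, is $\omega_nn$. By Markov's inequality, the ball of radius $\omega_nn+1$ around this word has probability at least $\frac1{n+1}$. Two independent samples from $\nu_j$, conditioned to lie in the ball, are thus within distance $\delta n$ with probability at most $(n+1)^22^{-n\kappa}$.

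The Motzkin-Straus theorem \cite{MS65} states that if two independent samples from some distribution on the vertices of a graph are equal or adjacent with probability $\pi$, then the graph has an independent set of size at least $1/\pi$. So, for all large $n$, the ball contains at least $2^{n\gamma/2}$ words with pairwise distances greater than $\delta n\geq\delta_{S+\gamma}n$. Translating its center to the origin shows that $\limsup_n\omega_n\geq\omega(\delta_{S+\gamma},\gamma/2)$. Letting $n\to\infty$ and then $\epsilon\to0$ in (\ref{eq:final}) proves the lower bound, with $c=c(\rho_R)$.

\end{document}
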